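\documentclass{amsproc}
\usepackage{amssymb}
\newcommand{\R}{{\mathbb R}}
\newcommand{\p}{\partial}
\newcommand{\sh}{\mathop{\mathrm{sh}}\nolimits}
\newcommand{\ch}{\mathop{\mathrm{ch}}\nolimits}
\newcommand{\A}{{\mathcal A}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\J}{{\mathcal J}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[KdV solitons under non-decaying perturbations]{Stability of KdV
Solitons under Non-Decaying Perturbations, $s>-1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider solutions of the Korteweg--de Vries equation that start at distance
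$\sigma\ll1$ from a soliton in the uniformly local $H^s$ norm, $s>-1$. The
perturbation need not decay, and its total mass is unrestricted. We prove that,
in mean square over any time interval $[0,T]$ with $T\ge1$, the solution stays
within $C\sigma$ of a soliton locally in $H^r$, for $-1\le r<\min(s,1)$. The
constant does not depend on $T$. The estimate fails for $r=s$, and stability
fails without the average in time. For perturbations that are small in
$H^s(\R)$, the polynomial bound of Raynor and Staffilani is replaced by a
uniform one.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns a soliton of the Korteweg--de Vries equation
\begin{equation}\label{kdv}
u_t+u_{xxx}+(u^2)_x=0
\end{equation}
that travels through a background which is small but need not decay. The
solitons are the solutions $\psi_c(x-ct)$, where
$$\psi_c(x)=\tfrac32c\sech^2(\tfrac12c^{1/2}x).$$
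We write $\psi=\psi_1$, and $\Sigma$ for the set of translates of $\psi$.

We work with two classes of real solutions. Killip and Vi\c{s}an \cite{KV1}
proved that the solution map extends continuously from Schwartz data to a map
$H^{-1}(\R)\to C([0,T];H^{-1}(\R))$, for every $T$. We call the resulting
solutions \emph{$H^{-1}$ solutions}. We call a function on $\R\times[0,\infty)$
\emph{regular} if it and each of its derivatives are bounded on every strip
$\R\times[0,T]$. Regular solutions need not decay. For recent constructions of
global solutions without decay see \cite{G,KKZ}, and for uniqueness see
\cite{CKV}; we will not need these results.

Orbital stability of $\Sigma$ in $H^1$ goes back to Benjamin \cite{Be}, Bona
\cite{Bo} and Weinstein \cite{W}. Merle and Vega \cite{MV} proved it in $L^2$.
For $0\le s<1$, Raynor and Staffilani \cite{RS} showed that an initial $H^s$
distance $\sigma$ grows to at most $t^{1-s+\epsilon}\sigma$, for as long as this
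quantity is small. Buckmaster and Koch \cite{BK} obtained bounds uniform in time
for all integers $s\ge-1$, together with asymptotic stability in the sense of
Martel and Merle \cite{MM}. Multisolitons were treated in $L^2$ by Alejo,
Mu\~noz and Vega \cite{AMV}, and in $H^s$, $-1\le s\le1$, by Killip and
Vi\c{s}an \cite{KV2}. All of these theorems require the perturbation to be small
in a Sobolev norm taken over the whole line. This excludes an infinite wave
train, however small its amplitude.

We will assume smallness only on intervals of unit size. Let $I_x=(x-1,x+1)$,
and for $1\le T\le\infty$ set
$$\|g\|_{H^s_T}^2=\sup_{x\in\R}\ \sum_{j\in\mathbb Z,\ 0\le j<T}
\|g\|^2_{H^s(I_{x+j})}.$$
This measures $g$ on intervals of length $T$. In particular $H^s_1$ is the
uniformly local Sobolev space and $H^s_\infty=H^s(\R)$. We will prove:

\begin{theorem}\label{main}
Let $s>-1$ and $-1\le r<\min(s,1)$. There are $\sigma_*,C>0$, depending only on
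$r$ and $s$, with the following property. Let $u$ be a regular solution or an
$H^{-1}$ solution of \eqref{kdv}, put $\sigma_T=\|u(0)-\psi\|_{H^s_T}$, and
suppose that $\sigma_1\le\sigma_*$. Then there are a speed $c$ with
$|c-1|\le C\sigma_1$ and a Lipschitz function $X$ with $X(0)=0$ such that
$v(x,t)=u(x+X(t),t)-\psi_c(x)$ satisfies:
\begin{enumerate}
\item[(i)] For all $T\ge1$ and $x_0\in\R$,
$$\int_0^T\Big(|\dot X(t)-c|^2+\min\big\{1,\|v(t)\|^2_{H^r(I_{x_0})}\big\}\Big)dt
\le C\sigma_T^2\le 2CT\sigma_1^2 .$$
\item[(ii)] If $r\ge0$ and $\sigma_T\le\sigma_*$, then
$\|v(t)\|_{H^{r-1}_T}\le C\sigma_T$ for $0\le t\le T$.
\item[(iii)] If $s<1$ and $u$ is an $H^{-1}$ solution with
$\sigma_\infty\le\sigma_*$, then $\|v(t)\|_{H^s}\le C\sigma_\infty$ for all
$t\ge0$.
\end{enumerate}
\end{theorem}

Part (i) is the main assertion. It shows that the error near the soliton exceeds
$\lambda\in(0,1)$ during at most a fraction $2C\sigma_1^2/\lambda^2$ of $[0,T]$,
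however large $T$ is. Suppose that $\sigma_T^2=o(T)$, as happens when the local
norms of the perturbation tend to zero at infinity at any rate. Then (i) gives
asymptotic stability in the mean. We know of no earlier estimate of this kind for
perturbations that are only locally small.

Part (ii) gives $\dist_{H^{-1}_1}(u(t),\Sigma)\lesssim t^{1/2}\sigma_1$ for
$1\le t\ll\sigma_1^{-2}$. Part (iii) removes the growth and the restriction on
$t$ from the theorem of \cite{RS}. We include it for comparison; in substance it
is a combination of \cite{BK} and \cite{KVZ}. The next result shows that the form
of (i) and (ii) is forced.

\begin{prop}\label{sharp}
The following hold already for Schwartz solutions.
\begin{enumerate}
\item[(a)] For $-1\le s<1$, part (i) is false with $r=s$.
\item[(b)] For no $s$ is there a bound
$\dist_{H^{-1}_1}(u(t),\Sigma)\le o(t^{1/2})\sigma_1$, even for $\sigma_1$ small
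depending on $t$.
\item[(c)] There is $\delta_0>0$ such that, for every $s$, there are solutions
with $\sigma_1$ arbitrarily small and
$\sup_{t>0}\dist_{H^{-1}_1}(u(t),\Sigma)\ge\delta_0$.
\end{enumerate}
\end{prop}

As in \cite{MV,BK}, we remove the soliton by a Miura transformation and study
what remains. The difficulty is that this background does not stay small. Waves
of frequency $\kappa$ arrive by time $T$ from a distance $\kappa^2T$, and they
can focus (compare \cite{BS,CKV}). So we need a bound on the flux of mass through
a curve that is linear and holds without any smallness after time zero.

We prove one using a family of positive conserved densities indexed by $\kappa$.
The ingredients have the following sources. The use of a positive flux is Kato's
\cite{Ka}, and the densities come from the Gardner transform \cite{MGK}. Local
conservation laws with a spectral parameter were used at low regularity in
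\cite{KV1}. The idea of isolating a band of frequencies by subtracting the laws
for two values of $\kappa$ is taken from \cite{KVZ}; see also \cite{KT}. To reach
all $s>-1$ we use an interaction functional of the kind found in \cite{Ta,PV}.
What we add are monotonicity formulas in $\kappa$ that hold for solutions of any
size, and a recursion for the fluxes across scales.

Some questions are left open. We do not treat $r\ge1$ or multisolitons. We also
do not decide whether any weaker form of (i) survives at $s=-1$.

Section 2 fixes notation and collects identities. In Section 3 we control the
background when $-1<s<0$, and in Section 4 we gain one derivative, which covers
$0<s<1$. In Section 5 we restore the soliton and prove Theorem \ref{main} and
Proposition \ref{sharp}.

\section{Notation and Set-Up}

Constants implicit in $\lesssim$, $\sim$ and $O(\cdot)$ depend only on the Sobolev
exponents. A prime means $\p_x$. The function $U(x,t)=-12u(6x,216t)$ solves
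\begin{equation}\label{kdv2}
U_t+U'''=6UU',
\end{equation}
and $\psi_c$ becomes $Q_\beta=-2\beta^2\sech^2\beta x$ with $\beta=3c^{1/2}$. This
scaling changes $\sigma_T$ by a bounded factor, and so does multiplying $T$ by a
constant. We may therefore prove Theorem \ref{main} for $U$ near $Q_3$.

We use three standard facts, all uniform in $T$.
\begin{enumerate}
\item For $s\ge-1$, the operators $\p_x+1$ and $\p_x+2$ are isomorphisms
$H^{s+1}_T\to H^s_T$, and
\begin{equation}\label{prod}
\|g_1g_2\|_{H^s_T}\lesssim\|g_1\|_{H^{s+1}_1}\|g_2\|_{H^{s+1}_T}.
\end{equation}
\item For $0<\alpha\le1$ and $\kappa\ge2$,
\begin{equation}\label{conv}
\begin{split}
\|\p_x(\p_x+2\kappa)^{-1}g\|_{H^0_T}&\lesssim\kappa^{-\alpha}\|g\|_{H^\alpha_T},\\
\|e^{-\kappa|\cdot|}*|g|\|_{L^\infty}&\lesssim\kappa^{-(1+\alpha)/2}\|g\|_{H^\alpha_1}.
\end{split}
\end{equation}
The first operator is $g\mapsto\int_0^\infty2\kappa e^{-2\kappa z}(g-g(\cdot-z))\,dz$,
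which gives the first bound, also for $\alpha=0$. The second follows from
H\"older's inequality and $H^\alpha(I_x)\subset L^{2/(1-\alpha)}(I_x)$.
\item Suppose that for each $\kappa\ge2$ we can write $g=g_1+g_2$ with
$g_1^2+\kappa^{-2}(g_2^2+g_2'^2)\le F_\kappa$. Then real interpolation gives
\begin{equation}\label{interp}
\|g\|^2_{H^\gamma(I_x)}\lesssim\sum_{j\ge1}4^{j\gamma}\int_{I_x}F_{2^j},
\qquad0\le\gamma<1 .
\end{equation}
\end{enumerate}

The background will be described by a regular solution $\omega$ of the Gardner
equation, written in a frame that moves with a smooth speed $b(t)$:
\begin{equation}\label{gardner}
\omega_t+\omega'''=(b+12\omega+6\omega^2)\omega',\qquad q:=\omega'+2\omega+\omega^2 .
\end{equation}
For $\kappa\ge2$, let $\theta$ be the bounded solution of
\begin{equation}\label{theta}
\theta'+2(\kappa\sinh\theta-\cosh\theta+1)=-2\omega .
\end{equation}
We abbreviate
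\begin{gather*}
\sh=\sinh\theta,\quad\ch=\cosh\theta,\quad n=\ch-1,\quad a=\kappa\ch-\sh,\quad
h=a-\kappa,\quad w=h-\tfrac12\theta',\\
\nu=(\kappa^2-1)^{1/2},\quad\Lambda=\kappa^2-2,\quad\rho=\tfrac14\theta'^2+h^2,\quad
D=\theta'^2+\kappa^2n^2+n .
\end{gather*}
A subscript $\theta$ denotes a derivative. A subscript such as $\kappa$ or $k$
gives the value of the parameter. We have
$$a_{\theta\theta}=a,\quad a^2-a_\theta^2=\nu^2,\quad a\sim\kappa\ch,\quad
\kappa h\ge-1,\quad D\sim\rho+n .$$
The nonlinearity in \eqref{theta} has derivative $2a\ge2\nu\ge\kappa$. Hence
$\theta$ exists, is unique and regular, and depends smoothly on $\kappa$, and
\begin{equation}\label{thetabd}
|\theta|\le2e^{-\kappa|\cdot|}*|\omega| .
\end{equation}
From \eqref{theta} we get $w-\omega=(\kappa-1)(e^\theta-1)$ and
$w+\omega=(\kappa+1)(e^{-\theta}-1)-\theta'$, as well as $q=w'+2\kappa w+w^2$ and
\begin{align}
\omega^2&=\rho+2\nu^2n+(h+\theta)',\label{omega2}\\
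w^2&=\rho-\Big(\int_0^\theta h\Big)'
=\omega^2-2\nu^2n-(\kappa-1)(e^\theta-1-\theta)'.\label{w2}
\end{align}

\subsection*{Conservation laws}
If $g_{\theta\theta}=g$ and $z=g(\theta)\mp\frac12\theta'$, then expanding both sides
shows that
\begin{equation}\label{miura}
z_t+z'''-6z^2z'=\big(g_\theta\mp\tfrac12\p_x\big)
\big(\theta_t+\theta'''-\tfrac12\theta'^3-6g^2\theta'\big).
\end{equation}
Apply this to $1+\omega=-a_\theta-\frac12\theta'$. Since $a+\frac12\p_x$ is injective
on bounded functions, $\theta$ solves the Calogero--Degasperis--Fokas equation
\begin{equation}\label{cdf}
\theta_t+\theta'''=\tfrac12\theta'^3+(b-6+6a_\theta^2)\theta' .
\end{equation}
Applying \eqref{miura} to $\kappa+w=a-\frac12\theta'$ then gives
$w_t+w'''=(b+12\kappa w+6w^2)w'$. It follows that
\begin{equation}\label{laws}
n_t+n'''=f',\qquad (w^2)_t+(w^2)'''=(3w'^2+8\kappa w^3+3w^4+bw^2)',
\end{equation}
where $f=\frac32\ch\theta'^2+G$ and
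$$G=\int_0^\theta(b-6+6a_\theta^2)\sh\,d\theta
=2(\kappa^2+1)(\ch^3-3\ch+2)-4\kappa\sh^3+bn .$$
In Sections 3 and 4 we assume that $7\le b\le40$. Then
$b-6+6a_\theta^2\sim1+\kappa^2\sh^2$, and so
\begin{equation}\label{fsize}
f\sim\ch\cdot D .
\end{equation}

\subsection*{Derivatives in $\kappa$}
Let $\tau=\p_\kappa\theta$ and $\delta=\tau+\sh/a$. Differentiating \eqref{theta}
gives
\begin{equation}\label{tau}
\tau'=-2(a\tau+\sh)=-2a\delta,\qquad\delta'+2a\delta=\kappa\theta'/a^2 .
\end{equation}
Thus $|\tau|+|\delta|\lesssim1/\kappa$, and
\begin{equation}\label{energy}
\tfrac12(\tau^2)'+a\tau^2\le\frac{\sh^2}a,\qquad
\tfrac12(\delta^2)'+a\delta^2\le\frac{\kappa^2\theta'^2}{4a^5},\qquad
\delta\sh=a\delta^2+\tfrac14(\tau^2)' .
\end{equation}
The last identity and $2\kappa na-\nu^2\sh^2=h^2$ yield our basic monotonicity
formula:
\begin{equation}\label{mono}
\p_\kappa(\nu^2n)=m+\tfrac14\nu^2(\tau^2)',\qquad m:=h^2/a+\nu^2a\delta^2\ge0 .
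\end{equation}

\subsection*{Weights}
Let $\ell$ be a large number. A positive integrable function $\phi$ is
\emph{admissible} if $|\phi'|\le\phi/\ell$. For such $\phi$, \eqref{energy} gives
\begin{equation}\label{weighted}
\int\phi\,\kappa a\tau^2\lesssim\int\phi\,n,\qquad
\int\phi\,\kappa^3a\delta^2\lesssim\int\phi\,\theta'^2 .
\end{equation}
Let $\phi_R(x)=(\pi R)^{-1}\sech((x-x_0)/R)$, with an arbitrary center $x_0$. For
$1\le T<\infty$ and $0\le T'\le T$ put
$$\av g_R=\frac1T\int_0^{T'}\!\!\int\phi_R\,g\,dx\,dt,\quad
[g]=\sup_{x_0}\av{|g|}_\ell,\quad
\|g\|_*=\sup_x\frac1T\int_x^{x+T}|g| .$$
If $R\ge\ell$, then $\phi_R$ is bounded by a constant times an average of
translates of $\phi_\ell$, so $\av{|g|}_R\lesssim[g]$. If $R\ge T$, then
$\int\phi_R|g|\lesssim\|g\|_*$.

\section{A First Pass: Rough Backgrounds}

We begin with the estimate for the background that is needed when $-1<s<0$.
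Here $\alpha$ plays the role of $s+1$.

\begin{prop}\label{prop1}
Let $0\le\gamma<\alpha<1$, and let $\omega$ be a regular solution of
\eqref{gardner} with $\|\omega(0)\|_{H^\alpha_1}\ll1$. Then for all $T\ge1$,
$x_0\in\R$ and $\kappa\ge2$,
$$\kappa^{2\alpha}\int_0^T\!\!\int_{I_{x_0}}f_\kappa\,dx\,dt
+\int_0^T\|\omega\|^2_{H^\gamma(I_{x_0})}dt\lesssim\|\omega(0)\|^2_{H^\alpha_T}.$$
\end{prop}

\begin{proof}
We use notation that can be reused in the next section. Set $e=n$, $P=f$, and
$$d=T^{-1}\|\omega(0)\|^2_{H^\alpha_T}\ll1,\qquad
\A=\A(T')=\sup_{\kappa\ge2}\kappa^{2\alpha}[P_\kappa].$$
We will choose a large $K$ first and a large $\ell$ afterwards. Dependence of
constants on $K$ and $\ell$ is always displayed. A quantity is \emph{negligible}
(at a given $\kappa$) if its absolute value is at most
$$\kappa^{-2\alpha}\big(C_K\ell^{-1}\A+C_{K,\ell}(d+\A^2)\big).$$
The argument rests on the following lemma, which we prove afterwards.

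\begin{lemma}\label{lemma1}
The pair $(e,P)$ has these properties.
\begin{enumerate}
\item[(a)] $e_t+e'''=P'+\mathcal T''$, where $e\ge0$ and
$e+|\mathcal T|\lesssim P$. Moreover $\kappa^2P_\kappa$ is bounded on
$\R\times[0,T]$ by a constant that may depend on $\omega$ but not on $\kappa$.
\item[(b)] $\p_\kappa(\Lambda e)\ge\mathcal S'$, where
$\int\phi|\mathcal S|\lesssim\kappa\int\phi\,e$ for every admissible $\phi$.
\item[(c)] At $t=0$ we have $\Lambda e=E+g_1+g_2'$, where $E$ is independent of
$\kappa$ and $\kappa^2\|e\|_*+\kappa^{2\alpha}\|g_1\|_*+\|g_2\|_*\lesssim d$.
\item[(d)] If $R=\ell\kappa^2T$, then
$\av{P_\kappa}_R\lesssim[P_{K\kappa}]+K^{-1}\kappa^{-2\alpha}\A+{}$negligible.
\end{enumerate}
\end{lemma}

We first record two consequences of (a) and (c) alone. Testing (a) against
$\phi_R$ gives, for $R\ge\ell T$, $t\le T'$ and $k\ge2$,
\begin{equation}\label{freeze}
\Big|\int\phi_R\big(e_k(t)-e_k(0)\big)\Big|\lesssim\frac TR[P_k],\qquad
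\int\phi_Re_k(t)\lesssim\frac d{k^2}+\frac TR[P_k].
\end{equation}
Hence, for $R=\ell\kappa^2T$ and $k\ge\kappa$,
\begin{equation}\label{negl}
\av{e_k}_R\quad\text{and}\quad\av{(\Lambda e)_{K\kappa}-(\Lambda e)_\kappa}_R
\quad\text{are negligible,}
\end{equation}
the second because $E$ cancels.

Now fix $\kappa$, let $R=\ell\kappa^2T$, and put
$\Phi(x)=\int_0^\infty e^{-z/R}\phi_\ell(x-z)\,dz$. Then
\begin{gather*}
\Phi'=\phi_\ell-\Phi/R,\qquad0\le\Phi\lesssim R\phi_R,\\
|\Phi'|\lesssim T\phi_{\ell T}+\phi_R,\qquad
|\Phi''|+|\Phi'''|\lesssim\ell^{-1}(\phi_\ell+\phi_R).
\end{gather*}
Testing (a) against $\Phi$, we obtain for every $k\ge2$
\begin{equation}\label{kato}
\av{P_k}_\ell=\frac1{TR}\int_0^{T'}\!\!\int\Phi P_k
+\frac1T\int\Phi\big(e_k(0)-e_k(T')\big)+O\big(\ell^{-1}[P_k]\big).
\end{equation}
We claim that
\begin{equation}\label{step}
\av{P_\kappa}_\ell\lesssim\av{P_\kappa}_R+K^{2\alpha-2}\kappa^{-2\alpha}\A
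+\text{negligible}.
\end{equation}
If $\kappa<2K$, take $k=\kappa$ in \eqref{kato}. The middle term is at most
$C\ell d$, since $e\ge0$, and this is negligible.

If $\kappa\ge2K$, let $\mu=\kappa/K$. From \eqref{kato} with $k=\kappa$ subtract
$\Lambda_\mu/\Lambda_\kappa$ times \eqref{kato} with $k=\mu$. Since
$\Lambda_\mu/\Lambda_\kappa\le K^{-2}$, the terms containing $P_\mu$ are
$O(K^{2\alpha-2}\kappa^{-2\alpha}\A)$. The middle terms combine to
$$\frac1{T\Lambda_\kappa}\int\Phi\big(\Delta(0)-\Delta(T')\big),\qquad
\Delta=(\Lambda e)_\kappa-(\Lambda e)_\mu .$$
By (c), $\int\Phi\Delta(0)\lesssim R\mu^{-2\alpha}d+Td$. By (b) and \eqref{freeze},
\begin{align*}
-\int\Phi\Delta(T')&\lesssim\int_\mu^\kappa k\int(T\phi_{\ell T}+\phi_R)e_k(T')\,dx\,dk\\
&\lesssim T\int_\mu^\kappa\big(k^{-1}d+\ell^{-1}k^{1-2\alpha}\A\big)dk .
\end{align*}
After division by $T\Lambda_\kappa$, both bounds are negligible. This proves
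\eqref{step}.

Insert (d) into \eqref{step} and take the supremum over $x_0$ and $\kappa$:
$$\A\le C\big(K^{-2\alpha}+K^{-1}+K^{2\alpha-2}\big)\A+C_K\ell^{-1}\A
+C_{K,\ell}(d+\A^2).$$
Since $0<\alpha<1$, we can fix $K$ and then $\ell$, depending only on $\alpha$, so
that $\A\lesssim d+\A^2$ for all $T'\le T$. By the last part of (a), $\A(T')$ is
continuous, and $\A(0)=0$. As $d$ is small, it follows that
\begin{equation}\label{Abound}
\A(T)\lesssim d .
\end{equation}
This is the bound on $f_\kappa$. Finally, \eqref{theta} shows that the splitting
$\omega=g_1+g_2$ with $g_2=-\kappa\tanh\theta$ satisfies the hypothesis of
\eqref{interp} with $F_\kappa=CD_\kappa\lesssim f_\kappa$. This gives the bound on
$\omega$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma1}]
(a) This is \eqref{laws} and \eqref{fsize}, with $\mathcal T=0$. For the last
assertion, differentiate \eqref{theta} in $x$ to see that $\theta$, $\theta'$ and
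$\theta''$ are bounded by $C_\omega/\kappa$.

(b) The ratio $\Lambda/\nu^2$ increases with $\kappa$. By \eqref{mono} we may
therefore take $\mathcal S=\frac14\Lambda\tau^2$, and \eqref{weighted} applies.

(c) By \eqref{thetabd} and \eqref{conv}, at $t=0$ we have
$\|\theta\|_{L^\infty}\lesssim\kappa^{-\alpha}$ and
$\|\theta\|_{H^0_T}\lesssim\kappa^{-1}\|\omega\|_{H^0_T}$. So
$\|\kappa\theta^2\|_{H^0_T}\lesssim\kappa^{-\alpha}\|\omega\|_{H^0_T}$. Since
$(\p_x+2\kappa)\theta=-2\omega+O(\kappa\theta^2)$, \eqref{conv} now gives
\begin{equation}\label{data}
\kappa^2\|n(0)\|_*+\kappa^{2\alpha}\|D(0)\|_*\lesssim T^{-1}\|\omega(0)\|^2_{H^\alpha_T}.
\end{equation}
This is also valid for $\alpha=1$. By \eqref{omega2},
\begin{equation}\label{Ln}
2\Lambda n=\omega^2-\rho-2n-(h+\theta)',\qquad|h+\theta|\lesssim\kappa n,
\end{equation}
and (c) follows. In particular \eqref{freeze} and \eqref{negl} are now available.

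(d) Write $\mathring f=\p_\kappa f$ and $\mathring n=\p_\kappa n=\tau\sh$, and let
$\J=n\mathring f-f\mathring n$. We bound $-\mathring f$ in terms of $\J$, and then
estimate $\J$ using the two conservation laws it is built from.

\begin{claim}\label{claim1}
We have $-\kappa\mathring f\le\kappa\J+CK^{-1}f+C_K(\kappa m+n)+\mathcal W'$, where
$\int\phi|\mathcal W|\lesssim\kappa\int\phi f$ for admissible $\phi$.
\end{claim}

Let $G_1=4\kappa(\ch^3-3\ch+2)-4\sh^3$ be the derivative of $G$ in $\kappa$ at fixed
$\theta$. Then
\begin{equation}\label{fdot}
\mathring f=\tfrac32\tau\theta'^2\sh+3\theta'\tau'\ch+G_\theta\tau+G_1,
\end{equation}
so that
$$\mathring f+\J=\mathring f\ch-f\tau\sh
=3\theta'\tau'\ch^2+(G_\theta\ch-G\sh)\tau+G_1\ch .$$
Put $B=\int_0^\theta6a\ch^2d\theta=\kappa(6\sh+2\sh^3)-2(\ch^3-1)$. By \eqref{tau},
$$3\theta'\tau'\ch^2=-\big(B\tau+2(\ch^3-1)\big)'-2aB\tau-2B\sh .$$
Using $\ch^2-\sh^2=1$ one finds
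\begin{align*}
G_\theta\ch-G\sh-2aB&=-4\kappa(3+2n)(\kappa\sh-n)+b\sh,\\
G_1\ch-2B\sh&=-8\kappa(3+2n)n+4n\sh,\\
(\kappa\sh-n)\tau+2n&=(\kappa\sh-n)\delta+nh/a .
\end{align*}
Therefore
$-\mathring f=\J+12\kappa^2\delta\sh+Y+\big(B\tau+2(\ch^3-1)\big)'$, where
$$Y=8\kappa^2n\delta\sh+4\kappa(3+2n)\,n\,(h/a-\delta)-b(\delta-\sh/a)\sh-4n\sh .$$
Where $\ch\ge K$, we have $\kappa|Y|\lesssim\kappa^2\ch^2\lesssim f/K$ by
\eqref{fsize}. Where $\ch\le K$, we have
$$\kappa|Y|\le C_K(\kappa^2n^2+n+\kappa^4\delta^2)\le C_K'(\kappa m+n).$$
By \eqref{energy}, $12\kappa^2\delta\sh=O(m)+3\kappa^2(\tau^2)'$. So the inequality
holds with $\mathcal W=\kappa(B\tau+2(\ch^3-1)+3\kappa^2\tau^2)$. Since
$|\mathcal W|\lesssim\kappa(f+\kappa a\tau^2)$, the claim follows from
\eqref{weighted}.

\begin{claim}\label{claim2}
For $R\ge\ell T$ and every $\kappa\ge2$,
$$\kappa|\av\J_R|\lesssim\frac{Rd^2}{T\kappa^4}+\frac TR[f]^2+\frac1R[f].$$
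\end{claim}

First, $\kappa|\mathring n|\lesssim n+\kappa a\tau^2$ and
$\kappa|\mathring f|\lesssim f+\kappa^3a\delta^2$. The second bound is read off from
\eqref{fdot} and $\tau'=-2a\delta$. One uses $|\tau|+|\delta|\lesssim1/\kappa$
everywhere, and also $\kappa|\tau|\lesssim\kappa|\delta|+|\theta|$ where
$|\theta|\le1$. Let $\chi=\sech^{1/2}((x-x_0)/R)\sim R\phi_{2R}$. By
\eqref{weighted} and \eqref{freeze}, for $t\le T'$,
$$\int\chi(n+\kappa|\mathring n|)\lesssim\Gamma:=\frac{Rd}{\kappa^2}+T[f],\qquad
\int_0^{T'}\!\!\int\chi(f+\kappa|\mathring n|+\kappa|\mathring f|)\lesssim TR[f].$$
Let $\Xi=\int_{-\infty}^x\chi n$. From $n_t+n'''=f'$ and
$\mathring n_t+\mathring n'''=\mathring f'$, integration by parts gives
\begin{align*}
\frac d{dt}\int\Xi\chi\mathring n={}&-\int\chi^2\J
+\int\big(6\chi\chi'n'+3(\chi\chi')'n\big)\mathring n\\
&+\int\chi\mathring n\int_{-\infty}^x(\chi'''n-\chi'f)
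+\int\Xi(\chi'''\mathring n-\chi'\mathring f).
\end{align*}
The derivatives of $\chi$ that appear are $O(\chi/R)$. Also
$\kappa(|n'|+n)|\mathring n|\lesssim|\theta'|\sh^2+n|{\sh}|\lesssim f$. Integrating in
time, we get
$$\kappa\Big|\int_0^{T'}\!\!\int\chi^2\J\Big|\lesssim\Gamma^2+T[f].$$
Since $\chi^2=\pi R\phi_R$, this proves the claim.

To finish, let $R=\ell\kappa^2T$. Apply $\av{\cdot}_R$ to Claim \ref{claim1} with
parameter $k$, and integrate over $\kappa\le k\le K\kappa$ against $dk/k$. The left
side becomes $\av{f_\kappa}_R-\av{f_{K\kappa}}_R$. The term $K^{-1}f$ contributes
$O(K^{-1}\kappa^{-2\alpha}\A)$. The term $\J$ is negligible by Claim \ref{claim2},
and so is $\mathcal W'$, because $|\av{\mathcal W'}_R|\lesssim kR^{-1}[f_k]$. By
\eqref{mono}, \eqref{weighted} and $\nu^2=\Lambda+1$,
$$\int_\kappa^{K\kappa}\av{m_k}_R\,dk=\av{\Lambda n+n}_R\Big|_\kappa^{K\kappa}
+O\Big(\frac1R\int_\kappa^{K\kappa}\av{n_k}_R\,dk\Big).$$
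So the terms $m$ and $n$ are negligible by \eqref{negl}. This proves (d).
\end{proof}

\section{A Second Pass: One More Derivative}

We now repeat the argument with a density whose flux controls $q^2$. Here
$\alpha$ plays the role of $s$.

\begin{prop}\label{prop2}
Let $0\le\gamma<\alpha<1$, and let $\omega$ be a regular solution of
\eqref{gardner} with $\|\omega(0)\|_{H^{1+\alpha}_1}\ll1$. Then for all $T\ge1$ and
$x_0\in\R$,
$$\int_0^T\!\Big(\|q\|^2_{H^\gamma(I_{x_0})}
+\min\{1,\|\omega\|^2_{H^{1+\gamma}(I_{x_0})}\}\Big)dt
+\sup_{t\le T}\|\omega(t)\|^2_{H^\gamma_T}\lesssim\|\omega(0)\|^2_{H^{1+\alpha}_T}.$$
\end{prop}

\begin{proof}
This time let $d=T^{-1}\|\omega(0)\|^2_{H^{1+\alpha}_T}$. We again defer the proof
of a lemma.

\begin{lemma}\label{lemma2}
There are an absolute constant $M\ge1$ and a function $P\gtrsim w'^2+w^4+f$ such
that $e=w^2+Mn$ and $P$ have properties (a)--(d) of Lemma \ref{lemma1}, with $\A$
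and negligibility defined from this $P$ and $d$. Also
$\int\phi D\lesssim\int\phi\,e$ for admissible $\phi$.
\end{lemma}

The proof of \eqref{Abound} used only (a)--(d). Hence
$[P_\kappa]\lesssim\kappa^{-2\alpha}d$ with $T'=T$. The bound on $q$ follows from
\eqref{interp} and the splitting $q=(w'+w^2)+2\kappa w$.

Next, $\omega^2\lesssim P_2$. Suppose that
$\|q\|_{H^\gamma(I_{x_0})}+\|\omega\|_{L^2(I_{x_0})}\le1$. Then the equation
$\omega'=q-2\omega-\omega^2$ bounds $\omega$ by a multiple of this sum, successively
in $L^\infty$, $H^1$ and $H^{1+\gamma}$ of $I_{x_0}$. This gives the second term.

Finally, \eqref{freeze} with $R=\ell T$ gives
$\|D_\kappa(t)\|_*\lesssim\kappa^{-2\alpha}d$ for $t\le T$. The last term now follows
from \eqref{interp}, with the splitting of $\omega$ used in Section 3.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma2}]
We have $|\int_0^\theta h|\lesssim D$. By \eqref{w2} and $D\sim\rho+n$, this gives
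$\int\phi D\lesssim\int\phi(w^2+n)$ once $\ell$ is large.

(a) Let $H=w'^2+4\kappa w^3+w^4$, and substitute $w=h-\frac12\theta'$. Write the
cross term in $w'^2$ as
$-a_\theta\theta'\theta''=-\frac12(a_\theta\theta'^2)'+\frac12a\theta'^3$. The terms
in $\theta'^3$ then cancel, because $a=\kappa+h$. What remains is
\begin{equation}\label{H}
H=N-3\theta'^2-4h^2-\mathcal T_0',\qquad
\mathcal T_0=\tfrac12a_\theta\theta'^2+\int_0^\theta(6\kappa h^2+2h^3),
\end{equation}
where
$$N=\tfrac14\theta''^2+a_\theta^2\theta'^2+\tfrac1{16}\theta'^4+\tfrac32h^2\theta'^2+h^4
+(1+\kappa h)(3\theta'^2+4h^2).$$
Every term of $N$ is nonnegative, so $w'^2+w^4\lesssim N$.

We also have $\kappa^4n^3\lesssim N+n$. This is clear if $|\theta|\le8/\kappa$, and
otherwise $h\ge\kappa n/4$. The integral in $\mathcal T_0$ is $O(n+\kappa^4n^3)$, so
$|\mathcal T_0|\lesssim N+f$. By \eqref{laws}, the conservation law in (a) holds with
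$\mathcal T=-2\mathcal T_0$ and
$$P=2N-6\theta'^2-8h^2+w'^2+w^4+bw^2+Mf .$$
For large $M$ we have $P\sim N+f$. The bound on $\kappa^2P_\kappa$ follows as in
Lemma \ref{lemma1}.

(b) We have already treated $n$. By \eqref{w2} and \eqref{mono},
$\p_\kappa(w^2)=-2m-V'$ with
\begin{align*}
V&=\tfrac12\nu^2\tau^2+(\kappa-1)(e^\theta-1)\tau+e^\theta-1-\theta\\
&=\tfrac12(\kappa\tau+e^\theta-1)^2-\tfrac12\tau^2-(e^\theta-1)\tau
+\big(e^\theta-1-\theta-\tfrac12(e^\theta-1)^2\big).
\end{align*}
If $|\theta|\le1$, use the second line and
$\kappa\tau=\kappa\delta-\theta+O(\theta^2)$. If $|\theta|\ge1$, the first line is
$O(\ch)$. In both cases $|V|\lesssim\kappa^2\delta^2+D/\kappa$.

By \eqref{energy} and $a\ge\nu$, we have
$m\le\kappa^2\nu^{-3}\rho-\frac12\nu^2(\delta^2)'$. Also $\Lambda\kappa\le\nu^3$ for
$\kappa\ge2$. Together with \eqref{w2} these give
$$\p_\kappa(\Lambda w^2)=2\kappa w^2-2\Lambda m-\Lambda V'
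\ge\Big(\Lambda\nu^2\delta^2-\Lambda V-2\kappa\int_0^\theta h\Big)'.$$
The function in parentheses is $O(\kappa^4\delta^2+\kappa D)$, so (b) follows from
\eqref{weighted}.

(c) Square $q=w'+2\kappa w+w^2$ and use \eqref{Ln}. At any time this gives
\begin{equation}\label{Le}
4\Lambda e=q^2+2M\omega^2-H+O(D)+g',\qquad|g|\lesssim\kappa D+|w|^3\lesssim\kappa P .
\end{equation}
At $t=0$, \eqref{data} with exponent $1$ gives $\|D\|_*\lesssim\kappa^{-2}d$, and
$w^2\lesssim D$. From $w=\omega+(\kappa-1)(e^\theta-1)$ we get
$\|w\|_{L^\infty}\lesssim1$. Now $(\p_x+2\kappa)w=q-w^2$ and \eqref{conv} imply
$$\|w\|_{L^\infty}\lesssim\kappa^{-(1+\alpha)/2},\qquad
\|w'^2\|_*\lesssim\kappa^{-2\alpha}d .$$
Hence $\|H\|_*\lesssim\kappa^{-2\alpha}d$, and (c) follows from \eqref{Le}.

(d) By Proposition \ref{prop1}, $[f_k]\lesssim k^{-2\alpha}d$, which is negligible
for $k\ge\kappa$. So \eqref{H} gives
$\av{P_\kappa}_R\lesssim\av{H_\kappa}_R+{}$negligible, and also
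$\av{H_{K\kappa}}_R\lesssim[P_{K\kappa}]$. By \eqref{Le} and \eqref{negl}, the
difference $\av{H_\kappa-H_{K\kappa}}_R$ is negligible.
\end{proof}

\section{Proof of the Main Theorem}

It remains to pass from the background to the solution itself. The next lemma
is a uniformly local version of the transformation in \cite{BK}. We prove it
after the theorem.

\begin{lemma}\label{lemma3}
Let $-1<s<1$. Let $U$ be a regular solution of \eqref{kdv2}, put
$\sigma_T=\|U(0)-Q_3\|_{H^s_T}$, and suppose that $\sigma_1\ll1$. There are
$\beta=3+O(\sigma_1)$ and regular functions $y,\omega$ such that $\omega$ solves
\eqref{gardner} with $b=0$, $\exp(-\int_0^xy)\in L^2(\R)$ at every time, and
$$U=-y'+y^2-\beta^2,\qquad q=y'+y^2-\beta^2,\qquad y_t+y'''=6(y^2-\beta^2)y'.$$
Moreover, for $1\le T\le\infty$,
$$\|y(0)-\beta\tanh\beta x\|_{H^{s+1}_T}+\|q(0)\|_{H^s_T}\lesssim\sigma_T,$$
and $\|\omega(t)\|_{H^{s+1}_T}\lesssim\|q(t)\|_{H^s_T}$ whenever
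$\|q(t)\|_{H^s_1}\ll1$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose first that $U$ is regular. For (i) and (ii) we may lower $s$, so we
assume that $r<s<0$ or $0\le r<s<1$.

\emph{Step 1: a phase function.}
Take $\kappa=\beta$. Let $\theta$ be as in \eqref{theta}, and let $\tilde\theta$ be
the bounded solution of the same equation with $\theta'$ replaced by $-\theta'$. It
also satisfies \eqref{thetabd}, and it solves \eqref{cdf} by \eqref{miura} with the
lower sign. Put
$$p^+=(\beta-1)e^\theta,\qquad p^-=-(\beta+1)e^{-\tilde\theta},\qquad
y^\pm=1+\omega+p^\pm .$$
Then $y^+=a(\theta)-\frac12\theta'$ and $y^-=-a(\tilde\theta)+\frac12\tilde\theta'$.
By \eqref{theta} and \eqref{miura}, each of $z=y,y^+,y^-$ satisfies
\begin{equation}\label{ricc}
z'+z^2=q+\beta^2,\qquad z_t=-z'''+6(z^2-\beta^2)z'=\big((2q-4\beta^2)z-q'\big)'.
\end{equation}

The three functions $\exp\int_0^xz$ solve the same linear second order equation.
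Those for $y^\pm$ tend to $0$ at $\mp\infty$ and to $\infty$ at $\pm\infty$. The one
for $y$ is positive and its reciprocal lies in $L^2$. So it is a combination of the
other two with positive coefficients, and $y^-<y<y^+$. Define
$Z=\frac12\log\frac{y-y^-}{y^+-y}$. By \eqref{ricc},
\begin{equation}\label{Z}
\begin{gathered}
Z'=\tfrac12(p^+-p^-),\qquad Z_t=(2q-4\beta^2)Z',\\
p:=y-1-\omega=\tfrac12(p^++p^-)+Z'\tanh Z .
\end{gathered}
\end{equation}

\emph{Step 2: the curve.}
The zero of $Z$ marks the soliton, but a large wave can push it backwards. We
follow it with a curve whose speed is under control. Fix an even
$0\le\eta\in C_c^\infty(I_0)$ with $\int\eta=1$, and solve
$$\dot X=4\beta^2-\tanh\xi,\qquad\xi(t)=\int Z(x+X(t),t)\eta(x)\,dx,\qquad X(0)=0 .$$
From now on all functions are written in the frame of $X$. Then $\omega$ solves
\eqref{gardner} with $b=\dot X\in[7,40]$.

By \eqref{miura}, $\hat\omega=\omega-\tilde\theta'$ solves the same equation, and
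$\tilde\theta$ is the function that \eqref{theta} attaches to $\hat\omega$. Since
$\hat\omega=-\omega-2(\beta\sinh\tilde\theta-\cosh\tilde\theta+1)$, we have
$\|\hat\omega(0)\|_{H^\alpha_T}\lesssim\sigma_T$ for $\alpha=\min(s+1,\frac12)$. Let
$\tilde f$ be $f$ evaluated at $\tilde\theta$, and set
$\E_x(t)^2=\int_{I_x}(f+\tilde f)$. Proposition \ref{prop1} for $\omega$ and
$\hat\omega$, and Proposition \ref{prop2} if $r\ge0$, give for every $x$
\begin{equation}\label{back}
\int_0^T\Big(\E_x^2+\min\{1,\|\omega\|^2_{H^{r+1}(I_x)}\}\Big)dt\lesssim\sigma_T^2 .
\end{equation}
By \eqref{fsize}, $\E_x$ controls $\theta$ and $\tilde\theta$ in $H^1(I_x)$, and
$Z'-\beta$ in $L^2(I_x)$.

By \eqref{Z}, $\dot\xi=\int(2q-\tanh\xi)Z'\eta$. Integrating by parts and using
$|\omega|\lesssim|\theta'|+|{\sh}|$ and \eqref{fsize}, we find
$$\int qe^\theta\eta=\int\big((\omega^2+2\omega-\omega\theta')\eta-\omega\eta'\big)e^\theta
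=O(\E_0+\E_0^2).$$
The same holds for $e^{-\tilde\theta}$. Hence
$\dot\xi=-\beta\tanh\xi+O(\E_0+\E_0^2)$, and
$$\frac d{dt}\log\cosh\xi\le-\tanh^2\xi+C\E_0^2 .$$
At $t=0$, Lemma \ref{lemma3} and \eqref{Z} give $Z'=\beta+O(\sigma_1)$ and
$\|\tanh Z-\tanh\beta x\|_{L^2(I_0)}\lesssim\sigma_1$. So $\xi(0)=O(\sigma_1)$, and
therefore
\begin{equation}\label{xi}
\sup_{t\le T}\log\cosh\xi+\int_0^T\tanh^2\xi\,dt\lesssim\sigma_T^2 .
\end{equation}
This contains the estimate for $\dot X$ in (i).

\emph{Step 3: the profile.}
We use the following estimate at a fixed time.

\begin{claim}\label{claim3}
Let $-1\le r'<1$ and $I=I_{x_0}$. If
$$\mathcal N=\|\omega\|_{H^{r'+1}(I)}
+\big\||\theta|+|\tilde\theta|+|\tanh Z-\tanh\beta x|\big\|_{L^\infty(I)}\le1,$$
then $\|U-Q_\beta\|_{H^{r'}(I)}\lesssim\mathcal N$.
\end{claim}

To see this, let $z=p+1-\beta\tanh\beta x$. By \eqref{Z},
$\|z\|_{L^\infty(I)}\lesssim\mathcal N$. By \eqref{ricc},
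$$z'=-z^2-2\beta z\tanh\beta x-2\omega p .$$
This bounds $z'$ by $C\mathcal N$, first in $L^2(I)$ and then in $H^{r'}(I)$. The
claim follows, because
$U-Q_\beta=q-2y'-Q_\beta=-\omega'+2\omega+\omega^2-2z'$.

By the mean value theorem,
\begin{equation}\label{tanh}
|\tanh Z-\tanh\beta x|\lesssim e^{-2|x|}|Z-\beta x|
\quad\text{if }|Z-\beta x|\le1+|x| .
\end{equation}
So in all cases the left side is $\lesssim\min\{1,|Z-\beta x|/(1+|x|)\}$. Let
$J=|x_0|+2$. On $I_{x_0}$ we have $|Z-\beta x-\xi|\lesssim\sum_{|j|\le J}\E_j$, and
hence
$$\|\tanh Z-\tanh\beta x\|^2_{L^\infty(I_{x_0})}
\lesssim\tanh^2\xi+\frac1J\sum_{|j|\le J}\E_j^2 .$$
With $r'=r$, \eqref{back} and \eqref{xi} now give
$\int_0^T\min\{1,\mathcal N^2\}\,dt\lesssim\sigma_T^2$. By Claim \ref{claim3} this
proves (i).

For (ii) and (iii), suppose that $\sigma_T\ll1$, and that at some time $t\le T$
\begin{equation}\label{small}
\|\omega(t)\|_{H^{r'+1}_T}\lesssim\sigma_T .
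\end{equation}
Then $\theta$ and $\tilde\theta$ are $O(\sigma_T)$ in $H^1_T$, by \eqref{thetabd} and
their equations. Also $\xi=O(\sigma_T)$ by \eqref{xi}. Thus
$|Z-\beta x|\lesssim\sigma_T(1+|x|)$, and \eqref{tanh} gives
$|\tanh Z-\tanh\beta x|\lesssim\sigma_Te^{-|x|}$. Summing the squares of the bounds in
Claim \ref{claim3}, we obtain $\|U(t)-Q_\beta\|_{H^{r'}_T}\lesssim\sigma_T$.

If $r\ge0$, Proposition \ref{prop2} gives \eqref{small} with $r'=r-1$. This proves
(ii).

For (iii), return to the original $s$ and let $U$ be Schwartz. Then $q$, which
arises from $U$ by removing the ground state, is a Schwartz solution of \eqref{kdv2}
(see \cite{DT}). For such solutions and $-1\le s<1$, \cite[Theorem 1.1]{KVZ} states
that
$$\|q(t)\|_{H^s}\lesssim\|q(0)\|_{H^s}\big(1+\|q(0)\|^2_{H^s}\big).$$
By Lemma \ref{lemma3}, \eqref{small} holds with $r'=s$ and $T=\infty$. This proves
(iii) for Schwartz solutions.

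\emph{Step 4: $H^{-1}$ solutions.}
Mollify $U(0)-Q_3$ and cut it off smoothly. This gives Schwartz data that converge to
$U(0)$ in $H^{-1}$, and it increases each $\sigma_T$ by at most a fixed factor. The
solutions converge in $H^{-1}$ at every time. The speeds $\dot X$ are uniformly
bounded. So along a subsequence $\beta$ converges, $X$ converges locally uniformly,
and $\dot X$ converges weakly in $L^2_{loc}$. All three estimates pass to the limit by
weak lower semicontinuity and Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma3}]
Let $\mathcal M_\beta=-\p_x+2\beta\tanh\beta x$, with $2\le\beta\le4$. For
$g\in H^0_1$, the equation $\mathcal M_\beta z=g$ has a solution in $H^0_1$ exactly
when $\int g\sech^2\beta x=0$. The solution is
$$z(x)=\cosh^2\beta x\int_x^{\pm\infty}g(x')\sech^2\beta x'\,dx',\qquad\pm x\ge0,$$
and this kernel is $O(e^{-4|x-x'|})$. If $g=g_0+g_1'$ with $g_0,g_1\in H^0_1$, apply
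the formula to $z+g_1$. Further regularity comes from the equation itself. Thus
$\mathcal M_\beta$ maps $H^{s+1}_T$ isomorphically onto the annihilator of
$\sech^2\beta x$ in $H^s_T$, uniformly in $T$ and $\beta$.

For $y_0=3\tanh3x+z_0$, the equation $U(0)=-y_0'+y_0^2-\beta^2$ reads
$$U(0)-Q_3=\mathcal M_3z_0-(\beta^2-9)+z_0^2 .$$
By \eqref{prod} and the inverse function theorem, it has a solution with
$\|z_0\|_{H^{s+1}_1}+|\beta-3|\lesssim\sigma_1$. Then $z=y_0-\beta\tanh\beta x$
satisfies $\mathcal M_\beta z+z^2=U(0)-Q_\beta$, so
$\|z\|_{H^{s+1}_T}\lesssim\sigma_T$ by \eqref{prod}. Since
$y_0'+y_0^2-\beta^2=U(0)-Q_\beta+2z'$, the bound on $q(0)$ follows.

Write $L_U=-\p_x^2+U$. The function $\exp(-\int_0^xy_0)$ is the ground state of
$L_{U(0)}$, with eigenvalue $-\beta^2$. The unitary propagator of
$-4\p_x^3+6U\p_x+3U'$ intertwines $L_{U(0)}$ and $L_{U(t)}$ \cite{La}. Its
construction by the energy method uses only the boundedness of the derivatives of $U$.
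It carries the ground state to a smooth ground state $\varphi(t)$, which does not
vanish and satisfies $\varphi_t=(2U-4\beta^2)\varphi'-U'\varphi$. Then
$y=-\varphi'/\varphi$ satisfies the stated equations for $U$ and $y_t$. A solution on
the whole line of a Riccati equation with bounded potential is bounded, so $y$ is
regular. By Miura's identity, $q=y'+y^2-\beta^2$ is a regular solution of
\eqref{kdv2}.

It remains to construct $\omega$. Since $q(0)$ is small, a contraction gives
$q(0)=z_1'+z_1+z_1^2$ for some $z_1\in H^{s+1}_1$. Therefore $L_{q(0)}\ge-\frac14$, and
by unitary equivalence $L_{q(t)}\ge-\frac14$ for all $t$. Let $g(x,t)>0$ be the
diagonal of the kernel of $(L_{q(t)}+1)^{-1}$. Differentiating the resolvent shows
that $g$ is regular. The functions $(g'\pm1)/(2g)$ are the logarithmic derivatives of
the null solutions of $L_q+1$ that are square integrable at $\mp\infty$. They solve a
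Riccati equation, so they are bounded, and hence so is $1/g$.

Thus $\omega=(g'+1)/(2g)-1$ is regular and $q=\omega'+2\omega+\omega^2$. By Miura's
identity, $\p_x+2(1+\omega)$ annihilates the difference of the two sides of
\eqref{gardner} with $b=0$. This difference is therefore a multiple of
$g^{-1}\exp(-\int_0^xg^{-1})$. It is also bounded, so it vanishes.

Finally, suppose that $\|q(t)\|_{H^s_1}\ll1$. A contraction gives a small solution of
$\omega_1'+2\omega_1+\omega_1^2=q(t)$, with
$\|\omega_1\|_{H^{s+1}_T}\lesssim\|q(t)\|_{H^s_T}$. Since $\exp\int_0^x(1+\omega_1)$ is
square integrable at $-\infty$, we have $\omega_1=\omega(t)$.
\end{proof}

\begin{remark}
If $s>0$, then every datum with $\sigma_1\le\sigma_*$, smooth or not and decaying or
not, has a global distributional solution that satisfies (i) and (ii). Take the
Schwartz approximations of Step 4. One fixed rescaling
$\lambda^2U(\lambda x,\lambda^3t)$ makes their data small in $H^s_1$. The construction
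of $\omega$ above then applies with these solutions in the role of $q$. Proposition
\ref{prop2} bounds them locally in $L^2_tH^\gamma_x$ for some $\gamma>0$, so their time
derivatives are locally bounded in $L^1_tH^{-3}_x$. By the Aubin--Lions--Simon lemma
\cite{Si}, a subsequence converges in $L^2_{loc}$. By the equation it also converges in
distributions at every time, and Step 4 applies to the limit.
\end{remark}

\begin{proof}[Proof of Proposition \ref{sharp}]
We return to \eqref{kdv}. Let $u[g]$ be the solution with Schwartz datum $g$, and let
$W(t)=e^{-t\p_x^3}$. The standard energy estimates for differences give, in every
$H^k$ and locally uniformly in time,
\begin{align*}
u[\psi+g(\cdot-x_0)](x,t)-\psi(x-t)-u[g](x-x_0,t)&\to0&&(x_0\to\infty),\\
\epsilon^{-1}u[\epsilon g](t)-W(t)g&\to0&&(\epsilon\to0).
\end{align*}

(a) Suppose that (i) holds with $r=s$. Apply it with $T=1$ to the datum
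$\psi+\epsilon g(\cdot-x_0)$. On $[0,1]$ it gives $|X(t)-t|\le C_g\epsilon$. Letting
$x_0\to\infty$ and then $\epsilon\to0$, we obtain
\begin{equation}\label{airy}
\int_0^1\|W(t)g\|^2_{H^s(t-\frac12,t+\frac12)}dt\lesssim\|g\|^2_{H^s_1}.
\end{equation}
Fix $0\ne A\in C_c^\infty(1,2)$ and let $g_\lambda=\lambda^{-s}A(x/\lambda^2)\cos\lambda x$.
Duhamel's formula for the envelope gives
$$W(t)g_\lambda=\lambda^{-s}A(x/\lambda^2+3t)\cos(\lambda x+\lambda^3t)
+O_{H^s}(\lambda^{-2}),\qquad0\le t\le1 .$$
In the Hilbert space on the left of \eqref{airy}, these functions have norm $\sim1$
and tend weakly to zero as $\lambda\to\infty$. Take
$g=g_{\lambda_1}+\dots+g_{\lambda_J}$ with $\lambda_j$ growing fast enough. The left
side of \eqref{airy} is then $\gtrsim J$. The right side is $O(1)$, since the supports
are far apart. This is a contradiction for large $J$.

(b) One translate of $\psi$ cannot be near two distant locations. Hence
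\begin{equation}\label{far}
\liminf_{x_0\to\infty}\dist_{H^{-1}_1}\big(u[\psi+g(\cdot-x_0)](t),\Sigma\big)
\ge\min\big\{\|\psi\|_{H^{-1}_1},\|u[g](t)\|_{H^{-1}_1}\big\}.
\end{equation}
Take $g=\epsilon W(-t)g_0$, where $g_0\ne0$ is real and
$\hat g_0\in C_c^\infty(\R\setminus\{0\})$. By stationary phase,
$\sigma_1\lesssim\epsilon t^{-1/2}$. For small $\epsilon$, the right side of
\eqref{far} is $\gtrsim\epsilon$.

(c) Let $z\ne0$ be a small Schwartz solution of $z_t+z'''=6z^2z'$. It satisfies
$\|z(t)\|_{L^\infty}=O(|t|^{-1/3})$ (see \cite{HG}), and its $H^k$ norms are bounded.
So $\tilde u=-3(z'+z^2)$ is a nonzero Schwartz solution of \eqref{kdv} that tends to
zero in every $H^s_1$ as $t\to-\infty$. Apply \eqref{far} with $g=\tilde u(-t)$ and
$t$ large.
\end{proof}

\end{document}
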